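\documentclass[aps,prd,nofootinbib,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Smax}{\mathcal{S}^{\text{max}}}

\begin{document}

\title{Local spin operators and the exact Tsirelson bound of minimal-length quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A minimal length is a recurring prediction of quantum gravity, and it has been argued to raise the Tsirelson bound by a momentum-dependent factor. That factor rescales the outcomes and leaves detector counts unchanged. Here we determine the bound for counts. For two arbitrary laboratories that act once each, the supremum of the CHSH value over all states and measurements is exactly $2\sqrt{2}\sqrt{1+\eta^2}$, where $2\eta$ is the largest norm of a commutator between their dichotomous observables. We compute $\eta$ in closed form for spin-$1/2$ fermions probed through any finite set of modes. With a minimal length, two identical laboratories capable of incompatible measurements can exceed $2\sqrt2$ at all but a discrete set of separations along any line, however localization is defined. Without a minimal length this statement is false. The algebraic maximum $4$ is attained exactly by spin detectors closer than three quarters of the minimal length, and by finely tuned detectors at any distance. Every excess entails the ability to signal, by an amount that we determine.
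\end{abstract}

\maketitle

\section{Introduction}

In the absence of data from the Planck scale, much of what can be said about quantum gravity comes from effective models that isolate one expected feature and follow its consequences. The best studied such feature is a limit to spatial resolution \cite{garay}. At low energies it is described by minimal-length quantum mechanics (MLQM), in which the canonical commutation relations are deformed \cite{maggiore,kmm}.

It is natural to ask whether this deformation changes the strength of nonlocal correlations. The Clauser-Horne-Shimony-Holt (CHSH) combination is at most $2$ in local theories \cite{chsh} and at most $2\sqrt2$ in ordinary quantum mechanics (QM) \cite{tsirelson}, while the Popescu-Rohrlich (PR) box reaches $4$ \cite{pr}. Bosso, Petruzziello, Wagner and Illuminati \cite{bpwi} found that the spin operator of MLQM carries a function $f$ of the momentum, and obtained the CHSH value $2\sqrt2\langle f^2\rangle$. They left open whether $4$ is reached in the Planck regime, and how an excess relates to the principles that single out the Tsirelson bound \cite{linden,ic,ml}. Later work treated a maximal length \cite{maxlength}, more general spin couplings \cite{couplings} and the generation of entanglement by a minimal length \cite{moradpour}. To our knowledge, no bound specific to MLQM has been derived for outcomes $\pm1$, which are the outcomes to which Tsirelson's theorem refers.

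Two other lines of research bear on this problem. Fields with a wave-number cutoff are known to have overlapping local degrees of freedom \cite{pye}. It is also known that the Tsirelson bound can fail when the parties are imperfectly separated. Sequential generalized measurements on one system can produce a PR box \cite{fritz}, and Bell tests have been analyzed under cross-talk \cite{silman} and noisy signalling \cite{sengupta}. Ramanathan and Liu \cite{ramanathan} found the quantum CHSH value in a model where Bob's observables depend on a partially leaked input. For almost commuting observables, there are approximate Tsirelson theorems with dimension-dependent errors \cite{xu}.

We obtain three results. The first, Eq.~\eqref{main}, is the exact Tsirelson bound for any two algebras of observables, commuting or not, in any dimension. The second, Eq.~\eqref{modes}, evaluates this bound for local spin detectors in MLQM, with no expansion in the deformation. It shows that the value $4$ is indeed reached at Planckian separations. The third, in Sec.~\ref{sec:any}, shows that a minimal length makes the excess unavoidable for every translation-covariant notion of a laboratory, and allows an exact PR box at any distance.

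These results are kinematical, and they have a price: the Tsirelson bound can be exceeded precisely when the laboratories can signal. We close by estimating the effect for realistic detectors and by reconsidering the interferometric test proposed in Ref.~\cite{bpwi}.

\section{Results}

\subsection{Deformed commutation relations and wave-number cutoff}

We set $\hbar=c=1$ and consider the isotropic models of Ref.~\cite{bpwi}. The positions $\hat r_i$ commute among themselves, as do the physical momenta $\hat p_i$, and
\begin{equation}
[\hat r_i,\hat k_j]=i\delta_{ij}\,,\qquad \hat k_j=\frac{\hat p_j}{f(\hat p^2)}\,.
\end{equation}
Here $f>0$, $f(0)=1$, and $p/f(p^2)$ increases with $p$. Let $K\in(0,\infty]$ be its supremum. A spin-$1/2$ particle has the state space
\begin{equation}
\mathfrak h=L^2(\{|\bm k|<K\})\otimes\mathbb C^2\,.
\end{equation}
We call the elements of the first factor orbitals. As shown in Ref.~\cite{cutoff}, the position uncertainty has a positive lower bound if and only if $K<\infty$, and the minimal length is then
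\begin{equation}
\ell=\frac{\pi}{2K}\,.
\end{equation}
The leading correction to $f$ does not decide this. With $m_{\rm p}$ the Planck mass and $\beta>0$, both $f=(1+2\beta p^2/m_{\rm p}^2)^{1/2}$ and $f=(1+4\beta p^2/m_{\rm p}^2)^{1/4}$ begin as $1+\beta p^2/m_{\rm p}^2$. The first has $K=m_{\rm p}/\sqrt{2\beta}$, and the second has $K=\infty$.

We consider at most $N$ identical fermions, with $1\le N<\infty$, so that the Hilbert space is $\mathcal H=\bigoplus_{n=0}^N\Lambda^n\mathfrak h$. The creation and annihilation operators obey $\{c(v),c^\dagger(v')\}=\langle v|v'\rangle$. We write $\Gamma(O)$ for the unitary that applies the one-particle unitary $O$ to every particle. All positions are shifted by $\bm d$ under
\begin{equation}\label{transl}
T_{\bm d}=\Gamma(e^{-i\hat{\bm k}\cdot\bm d})=e^{-i\bm Q\cdot\bm d}\,,\qquad \|\bm n\cdot\bm Q\|\le NK\quad\text{for } |\bm n|=1\,,
\end{equation}
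where $\bm Q$ is the total wave number. With a minimal length, translations therefore have bounded generators.

\subsection{Local spin operators in the presence of a minimal length}

The spin operator of Ref.~\cite{bpwi} is $f(\hat p^2)\bm\sigma/2$. For two labelled particles, the CHSH operator built from twice this operator equals $f(\hat p_1^2)f(\hat p_2^2)$ times the ordinary one. Its expectation is thus at most $2\sqrt2\,\langle f(\hat p_1^2)f(\hat p_2^2)\rangle$ in every state, and a spin singlet attains this value. However, a product state with all spins and analyzers aligned gives $2\langle f(\hat p_1^2)f(\hat p_2^2)\rangle$, so the classical value is rescaled by the same factor. If the outcomes are recorded as $\pm1$, one has commuting dichotomous observables and the bound is $2\sqrt2$ for every $f$.

This description assigns observables to the parties by particle label. For identical particles in a Bell test, it is the place of detection that distinguishes the parties. We therefore let a detector at $\bm r$ couple to the orbital $u_{\bm r}=e^{-i\hat{\bm k}\cdot\bm r}u$. The normalized orbital $u$ is arbitrary. It may be a maximally localized state, and it may include any normalizable dressing by $f$. With $c_\alpha(\bm r)=c(u_{\bm r}\otimes|\alpha\rangle)$ and spinor indices suppressed, the local spin operator is
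\begin{equation}\label{spin}
\hat s_i(\bm r)=\tfrac12\,c^\dagger(\bm r)\,\sigma_i\,c(\bm r)\,.
\end{equation}
The anticommutation relations give
\begin{equation}\label{spinalg}
[\hat s_i(\bm 0),\hat s_j(\bm d)]=\tfrac14\left[\epsilon\,c^\dagger(\bm 0)\sigma_i\sigma_j\,c(\bm d)-\epsilon^*c^\dagger(\bm d)\sigma_j\sigma_i\,c(\bm 0)\right],\qquad
\epsilon=\int_{|\bm k|<K}d^3k\,|u(\bm k)|^2e^{-i\bm k\cdot\bm d}\,.
\end{equation}
For $K=\infty$ the orbital can have compact support in space, and $\epsilon$ then vanishes beyond a finite distance. For $K<\infty$ the overlap $\epsilon$ is an entire function of $\bm d$ equal to $1$ at the origin, so it cannot vanish on an open set. Spins at distant places then fail to commute, and the hypothesis of Tsirelson's theorem is lost.

\subsection{Quantum nonlocality and exact Tsirelson bound}\label{sec:general}

In this subsection the Hilbert space is arbitrary. We describe the laboratories of Alice and Bob by von Neumann algebras $\cA$ and $\cB$, which need not commute. Each party also has a private register of any finite dimension for ancillas and records. An \emph{operator of Alice} is an element of $\cA\otimes\mathbb M_m\otimes1$, and an \emph{operator of Bob} is an element of $\cB\otimes1\otimes\mathbb M_n$, where $\mathbb M_m$ denotes the $m\times m$ matrices. An operator is dichotomous if it is self-adjoint and squares to $1$.

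A Bell test starts from any joint state $\varrho$ of the system and registers. The parties receive settings $x,y\in\{0,1\}$ and return outcomes $a,b=\pm1$. Each acts once. Alice applies an instrument with finitely many Kraus operators $M_{aj|x}$ of her own, and Bob then makes a measurement with effects $E_{b|y}$ of his own:
\begin{equation}\label{prob}
p(a,b|x,y)=\sum_j\operatorname{tr}\big[E_{b|y}M_{aj|x}\,\varrho\,M_{aj|x}^\dagger\big]\,,\qquad
\cS=\sum_{x,y,a,b}(-1)^{xy}\,ab\;p(a,b|x,y)\,.
\end{equation}
No run is discarded, and there is no free evolution between the two actions. We denote by $\Smax$ the supremum of $\cS$ over all such tests. We will express it through
\begin{equation}\label{eta}
\eta=\tfrac12\sup\|[A,B]\|\in[0,1]\,,
\end{equation}
where the supremum runs over all register sizes and all dichotomous operators $A$ of Alice and $B$ of Bob. Since $\eta$ is symmetric, the bound will not depend on who acts first.

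Two preliminary facts are needed. A self-adjoint contraction $X$ is a diagonal block of the dichotomous operator
\begin{equation}\label{dilate}
X\otimes\sigma_z+\sqrt{1-X^2}\otimes\sigma_x\,,
\end{equation}
and any contraction $X$ is a block of the self-adjoint contraction $X\otimes|0\rangle\langle1|+X^\dagger\otimes|1\rangle\langle0|$. We place the added qubits in the register of the party concerned and take matrix elements of the commutator in them. This gives the first fact:
\begin{equation}\label{contr}
\|[X,Y]\|\le2\eta\qquad\text{for all contractions $X$ of Alice and $Y$ of Bob.}
\end{equation}

The second fact is a state-dependent refinement of Eq.~\eqref{contr}. Its derivation adapts an idea from the distance formulas for operator algebras \cite{arveson,christensen}. Let $U$ be a unitary of Alice, $H$ a self-adjoint operator of Bob, $\psi$ a unit vector and $t>0$. With one more qubit in Bob's register, define
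\begin{equation}
G=\frac1{1+t^2H^2}\begin{pmatrix}1-t^2H^2&2tH\\2tH&t^2H^2-1\end{pmatrix},\qquad
\xi=\begin{pmatrix}\psi\\ tH\psi\end{pmatrix},\qquad
\zeta=\begin{pmatrix}tHU\psi\\-U\psi\end{pmatrix}.
\end{equation}
Then $G$ is a dichotomous operator of Bob, with $G\xi=\xi$ and $G\zeta=-\zeta$. Hence
\begin{equation}
\langle\zeta|[U,G]|\xi\rangle=2\langle\zeta|U|\xi\rangle=2t\,\langle\psi|U^\dagger HU-H|\psi\rangle\,.
\end{equation}
By Eq.~\eqref{contr}, the modulus of the left-hand side is at most $2\eta\|\xi\|\|\zeta\|$. Moreover,
\begin{equation}
t^{-2}\|\xi\|^2\|\zeta\|^2=t^{-2}+\|H\psi\|^2+\|HU\psi\|^2+t^2\|H\psi\|^2\|HU\psi\|^2
\end{equation}
has infimum $(\|H\psi\|+\|HU\psi\|)^2$ over $t>0$. Therefore
\begin{equation}\label{key}
\big|\langle\psi|H-U^\dagger HU|\psi\rangle\big|\le\eta\,\big(\|H\psi\|+\|HU\psi\|\big)\,.
\end{equation}

We now bound $\cS$ from above. By linearity, the state may be taken to be a vector $\psi$. If $J$ is a partial isometry with orthogonal initial and final spaces, then
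\begin{equation}\label{swap}
U[J]=J+J^\dagger+1-J^\dagger J-JJ^\dagger
\end{equation}
is a unitary that agrees with $J$ on the initial space. We add to Alice's register a pointer with orthonormal basis $|\varnothing\rangle$, $|a,j\rangle$, prepared in $|\varnothing\rangle$. Her instrument is implemented by her unitary $U_x=U[J_x]$, where $J_x=\sum_{a,j}M_{aj|x}\otimes|a,j\rangle\langle\varnothing|$. Her outcome is the value of a dichotomous pointer observable $Z$, which commutes with all of Bob's operators. By Eq.~\eqref{dilate}, we may also take $B_y=E_{+|y}-E_{-|y}$ to be dichotomous.

Set $\psi_x=U_x\psi$ and $D_x=B_0+(-1)^xB_1$. Since $Z$ commutes with $D_x$, we have $ZD_x\le|D_x|$, and so
\begin{equation}
\cS=\sum_x\langle\psi_x|ZD_x|\psi_x\rangle\le\sum_x\langle\psi_x|\,|D_x|\,|\psi_x\rangle\,.
\end{equation}
Bob's operators $H_\pm=(|D_0|\pm|D_1|)/2$ satisfy $H_+^2+H_-^2=(D_0^2+D_1^2)/2=2$. We apply Eq.~\eqref{key} to $H_-$, $\psi_0$ and $U=U_1U_0^\dagger$, and then use the Cauchy--Schwarz inequality:
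\begin{align}
\cS&\le\sum_x\langle\psi_x|H_+|\psi_x\rangle+\langle\psi_0|H_-|\psi_0\rangle-\langle\psi_1|H_-|\psi_1\rangle\nonumber\\
&\le\sum_x\big(\|H_+\psi_x\|+\eta\|H_-\psi_x\|\big)\le2\sqrt2\,\sqrt{1+\eta^2}\,.\label{upper}
\end{align}

To show that this bound is sharp, we call a \emph{signal of bias} $\mu\ge0$ a unitary $U$ of Alice, a dichotomous operator $B$ of Bob and a unit vector $\phi$ such that
\begin{equation}\label{signal}
\langle\phi|B-U^\dagger BU|\phi\rangle=2\mu\,.
\end{equation}
The operator in Eq.~\eqref{signal} is self-adjoint with norm $\|[U,B]\|$, and the sign of $B$ is free. By Eqs.~\eqref{eta} and \eqref{contr}, the supremum of the possible biases is $\eta$.

Given such a signal, let the registers also hold a shared random bit $q$ and a singlet. Alice applies $U^{x\oplus q}$ to $\phi$. Bob measures $B$, finds $(-1)^\nu$, and forms the guess $x'=\nu\oplus q$. For either value of $x$, the mean of $(-1)^{x\oplus x'}$ is $\mu$. Now fix orthonormal vectors $\bm e_0,\bm e_1$. On the singlet, Alice measures $-\bm\sigma\cdot\bm e_x$, and Bob measures $\bm\sigma\cdot\bm m$ along the unit vector
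\begin{equation}
\bm m=\frac1{\sqrt{2(1+\mu^2)}}\sum_{z=0,1}(-1)^{zy}\big[1+(-1)^{z\oplus x'}\mu\big]\bm e_z\,.
\end{equation}
Both outcomes are unbiased, and their correlation is the mean of $\bm e_x\cdot\bm m$. Thus
\begin{equation}\label{box}
p(a,b|x,y)=\frac14\left[1+(-1)^{xy}\,ab\,\sqrt{\frac{1+\mu^2}2}\,\right],
\end{equation}
which has $\cS=2\sqrt2\sqrt{1+\mu^2}$. Letting $\mu\to\eta$ and comparing with Eq.~\eqref{upper}, we conclude that for any two laboratories
\begin{equation}\label{main}
\boxed{\;\Smax=2\sqrt2\,\sqrt{1+\eta^2}\;}
\end{equation}

For $\eta=0$ this is Tsirelson's theorem. For small $\eta$ the excess is quadratic in the commutator, whatever the dimension. For $\mu=1$, Eq.~\eqref{box} is the PR box. In that case Bob knows $x$, and the singlet can be replaced by a second shared random bit.

Equation~\eqref{main} also answers the question raised in Ref.~\cite{bpwi} about the principles of Refs.~\cite{linden,ic,ml}. The distribution \eqref{box} is no-signalling, and for $\mu>0$ it lies beyond the Tsirelson bound, so those principles exclude it as a resource shared without communication. Here it is produced with the help of a signal that the observed marginals conceal. By Eq.~\eqref{main}, every excess comes from laboratories that admit such a signal.

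\subsection{Spin detectors and the algebraic limit}

We next compute $\eta$ for detectors of the type \eqref{spin}, allowing each party any finite number of orbitals. Let $P_A$ and $P_B$ be the projectors in $\mathfrak h$ onto the spans of these orbitals, with both spin states included. The algebra $\cA$ is generated by $1$ and the operators $c^\dagger(v)c(v')$ with $v,v'$ in the range of $P_A$, and $\cB$ is defined likewise. Choose an orthonormal basis $v_j$ of the range of $P_B$ such that
\begin{equation}\label{angles}
P_BP_Av_j=\sin^2\theta_j\,v_j\,,\qquad \frac\pi2\ge\theta_1\ge\theta_2\ge\dots\ge0\,,\qquad\text{and set}\quad\Theta=\sum_{j\le N}\theta_j\,.
\end{equation}
If there are fewer than $N$ angles, the sum runs over all of them.

Suppose first that $\theta_1\ge\pi/4$. Since the projectors commute with the spin, $v_1$ can be taken with spin up. Let Alice rotate the spin in her orbitals with $U=\Gamma(e^{i\gamma P_A\sigma_x})\in\cA$, where $\cos\gamma=-\cot^2\theta_1$. Then
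\begin{equation}
\langle v_1|e^{i\gamma P_A\sigma_x}|v_1\rangle=\cos^2\theta_1+\sin^2\theta_1\cos\gamma=0\,.
\end{equation}
The one-particle state $\phi=v_1$ and the observable $B=2c^\dagger(v_1)c(v_1)-1$ therefore give a signal of bias $1$.

Suppose now that $\theta_1<\pi/4$. Define $w_j=(1-P_A)v_j/\cos\theta_j$ and, when $\theta_j>0$, $u_j=P_Av_j/\sin\theta_j$. By Eq.~\eqref{angles}, these vectors form an orthonormal set. The planes $\mathcal E_j=\operatorname{span}(u_j,w_j)$ are mutually orthogonal and invariant under $P_A$ and $P_B$, as in Jordan's decomposition of two projectors. In $\mathcal E_j$ we have $v_j=\sin\theta_j\,u_j+\cos\theta_j\,w_j$.

For the upper bound on $\eta$ we may assume $\Theta\le\pi/4$, because $\eta\le1$ in any case. Let $O$ rotate each plane $\mathcal E_j$ by $\theta_j$, taking $w_j$ to $v_j$, and let it be the identity on the complement of these planes. Its nonzero eigenphases are $\pm\theta_j$. Each eigenmode holds at most one fermion, so the eigenphases of $V=\Gamma(O)$ lie in $[-\Theta,\Theta]$.

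Let $A$ and $B$ be dichotomous operators of Alice and Bob. On $\mathcal H$, the operator $V^\dagger BV$ involves only bilinears in the modes $w_j$, which are orthogonal to Alice's modes. It therefore commutes with $A$, which gives
\begin{equation}
ABA=WBW^\dagger\,,\qquad W=(AVA)\,V^\dagger\,.
\end{equation}
The angle $\arccos\operatorname{Re}\langle\chi|\chi'\rangle$ is a metric on unit vectors, and each of $AVA$ and $V^\dagger$ moves any unit vector by at most $\Theta$. Hence $W+W^\dagger\ge2\cos2\Theta\ge0$, and
\begin{equation}
(W-\cos2\Theta)^\dagger(W-\cos2\Theta)=1+\cos^22\Theta-(W+W^\dagger)\cos2\Theta\le\sin^22\Theta\,.
\end{equation}
It follows that $\|[A,B]\|=\|ABA-B\|=\|[W-\cos2\Theta,B]\|\le2\sin2\Theta$. Thus $\eta\le\sin2\Theta$.

For the lower bound we keep $\theta_1<\pi/4$ but allow any $\Theta$. Let Alice apply the phase shift $U=\Gamma(e^{i\alpha P_A})$, and let Bob measure his number parity $B=\Gamma(1-2P_B)$. Regard $\mathcal E_j$ as a qubit with Pauli matrices $\bm\tau$ and north pole $u_j$. There $2P_B-1=\bm n_j\cdot\bm\tau$, where $\bm n_j$ has polar angle $\pi-2\theta_j$. Conjugation by the phase shift turns $\bm n_j$ about the polar axis into a vector $\bm n_j'$. The angle $\omega_j$ between the two vectors obeys
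\begin{equation}
\sin\frac{\omega_j}2=\sin2\theta_j\,\sin\frac\alpha2\,,
\end{equation}
and $(\bm n_j'\cdot\bm\tau)(\bm n_j\cdot\bm\tau)$ has eigenvalues $e^{\pm i\omega_j}$. Filling the eigenmode with eigenvalue $e^{i\omega_j}$ in each plane with $j\le N$ gives an eigenvector of the unitary $X=U^\dagger BUB$. Its eigenvalue is $e^{i\Omega}$, with $\Omega=\sum_{j\le N}\omega_j$.

As $\alpha$ goes from $0$ to $\pi$, the phase $\Omega$ goes continuously from $0$ to $4\Theta$. We can therefore choose $\Omega=\min(4\Theta,\pi)$. Since $(B-U^\dagger BU)^2=2-X-X^\dagger$, one of $\pm2\sin(\Omega/2)$ is an eigenvalue of $B-U^\dagger BU$. After changing the sign of $B$ if necessary, this is a signal of bias $\sin(\Omega/2)$.

In all cases, $\eta=\sin\min(2\Theta,\pi/2)$, and a signal of exactly this bias exists. By Eq.~\eqref{main}, the Tsirelson bound for spin detectors in MLQM is
\begin{equation}\label{modes}
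\boxed{\;\Smax_{\text{MLQM}}=\begin{cases}2\sqrt2\,\sqrt{1+\sin^22\Theta}\,,&\Theta\le\pi/4\,,\\[2pt]4\,,&\Theta\ge\pi/4\,,\end{cases}\;}
\end{equation}
and it is attained by the no-signalling distribution \eqref{box}.

Consider in particular $N\ge2$ and one detector \eqref{spin} on each side, at separation $d$. There are two angles, one for each spin state, and both equal $\arcsin|\epsilon|$. Hence
\begin{equation}\label{pair}
\Smax_{\text{MLQM}}=2\sqrt2\,\sqrt{1+16|\epsilon|^2(1-|\epsilon|^2)(1-2|\epsilon|^2)^2}\qquad\text{for }|\epsilon|\le\sin\frac\pi8\,,
\end{equation}
and the bound is $4$ for larger overlaps. Equation~\eqref{spinalg} gives $\operatorname{Re}\epsilon\ge\cos Kd$ for $Kd\le\pi$, and $\cos(3\pi/8)=\sin(\pi/8)$. For every detector orbital, therefore,
\begin{equation}\label{planck}
\Smax_{\text{MLQM}}=4\qquad\text{whenever } d\le\tfrac34\,\ell\,.
\end{equation}
Within MLQM, the algebraic limit is thus reached in the Planck regime, as Ref.~\cite{bpwi} suggested it might be.

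The optimal protocol uses a singlet stored in the registers, but the two particles alone suffice to exceed $2\sqrt2$. For $|\epsilon|\ge\sin(\pi/8)$ we have already seen that no entangled registers are needed. For smaller overlaps put $s=|\epsilon|$, and write $u_{\bm d}=s\,u+\sqrt{1-s^2}\,w$ up to a phase, with $w$ a unit vector orthogonal to $u$. Prepare a spin singlet with one particle in $u$ and one in $w$. Alice measures $a=-2\hat{\bm s}(\bm 0)\cdot\bm e_x$, which leaves the particle in $w$ polarized along $a\bm e_x$. She then flips the spin in $u$, unless $(x,a)=(1,+1)$. Bob measures $\sqrt2\,\hat{\bm s}(\bm d)\cdot[\bm e_0+(-1)^y\bm e_1]$. He outputs the result if it is $\pm1$, and outputs $(-1)^y$ if it is $0$.

After a flip, the two particles have the same spin and fill the plane spanned by $u$ and $w$. Bob's orbital then holds one particle polarized along $a\bm e_x$, and the conditional value of $\sum_y(-1)^{xy}\langle ab\rangle$ is $\sqrt2$. Without the flip, his orbital holds one such particle with probability $(1-s^2)^2$, one of opposite spin with probability $s^4$, and zero or two particles otherwise. The conditional value is then $\sqrt2(1-2s^2)+4s^2(1-s^2)$. This case has probability $1/2$ when $x=1$, so
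\begin{equation}\label{simple}
\cS=2\sqrt2+s^2\big(2-\sqrt2-2s^2\big)\,.
\end{equation}
The correction is positive for $0<s^2<1-1/\sqrt2=2\sin^2(\pi/8)$. Every nonzero overlap thus allows two spin-$1/2$ particles to exceed the Tsirelson bound with purely classical registers.

\subsection{Arbitrary laboratories and the role of the minimal length}\label{sec:any}

Overlapping detectors would produce the same excess in ordinary QM, where one removes it by separating them. Since localization in MLQM can be defined in several ways, one might hope that a better definition removes it there too. To settle this, let $\cA$ be \emph{any} noncommutative von Neumann algebra on $\mathcal H$, so that Alice can make at least two incompatible measurements on the particles. Let Bob own a copy of her laboratory at distance $d$ along a unit vector $\bm n$, that is, $\cB=T_{d\bm n}\cA T_{d\bm n}^\dagger$. The relative excess is
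\begin{equation}\label{excess}
\Delta\cS(d)=\frac{\Smax(d)}{2\sqrt2}-1=\sqrt{1+\eta(d)^2}-1\ge(\sqrt2-1)\,\eta(d)^2\,.
\end{equation}
We combine this with an analyticity argument of the kind used in no-go theorems on particle localization \cite{hegerfeldt,halvorson}. The bound \eqref{transl} takes the place of positivity of the energy.

Assume $K<\infty$. Choose contractions $X,Y\in\cA$ and unit vectors $\phi,\chi$ with $\langle\phi|[X,Y]|\chi\rangle\neq0$, and set
\begin{equation}
F(z)=\langle\phi|\,[X,e^{-iz\bm n\cdot\bm Q}\,Y\,e^{iz\bm n\cdot\bm Q}]\,|\chi\rangle\,.
\end{equation}
By Eq.~\eqref{transl}, $F$ is entire and $|F(z)|\le2e^{2NK|\operatorname{Im}z|}$. Since $F(0)\ne0$, its zeros form a discrete set. Furthermore, a nonzero entire function of exponential type that is bounded on the real axis satisfies $\int_{\mathbb R}\big|\log|F(t)|\big|\,(1+t^2)^{-1}dt<\infty$ \cite{koosis}. Equations~\eqref{contr} and \eqref{excess} give $(\sqrt2-1)|F(d)|^2/4\le\Delta\cS(d)<1$. Therefore, for every such laboratory and every direction,
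\begin{equation}\label{always}
\Smax(d)>2\sqrt2\quad\text{for all $d$ outside a discrete set}\,,\qquad
\int_0^\infty\frac{|\log\Delta\cS(t)|}{1+K^2t^2}\,dt<\infty\,.
\end{equation}
The excess can be tuned away at isolated separations, but never over an interval. By the second relation, it cannot even decay exponentially with distance.

More is true if the apparatus can be moved inside the laboratory. Suppose that $\cA$ contains $\cD_{\bm r}=T_{\bm r}\cD T_{\bm r}^\dagger$ for all $|\bm r|<\rho$, where $\cD$ is a noncommutative von Neumann algebra and $\rho>0$ is arbitrarily small. Take $Y\in\cD$ and $X$ in the commutant $\cA'$. The commutator $[X,T_{t\bm n}YT_{-t\bm n}]$ is entire in $t$ and vanishes for real $|t|<\rho$, so it vanishes identically. By the bicommutant theorem, $\cD_{d\bm n}\subset\cA''=\cA$. By definition we also have $\cD_{d\bm n}\subset\cB$.

This shared algebra is noncommutative, so it contains a noncentral projector $R$ and an element $Y'$ with $(1-R)Y'R\ne0$. The polar decomposition of this product gives a nonzero partial isometry $J\in\cD_{d\bm n}$ with $J^\dagger J\le R$ and $JJ^\dagger\le1-R$. The unitary $U[J]$ of Eq.~\eqref{swap}, the observable $B=2R-1$ and any unit vector in the initial space of $J$ form a signal of bias $1$. For such laboratories, then,
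\begin{equation}\label{four}
\Smax(d)=4\qquad\text{at every separation } d\,,
\end{equation}
and the PR box is realized exactly.

A finite number of spin detectors is enough for this. Give Bob the orbital $u_{d\bm n}$. Give Alice the span of the orbitals $u_{t_j\bm n}$ at $L$ distinct points $t_j\in[0,\rho]$, with $\rho<d$. Let $\lambda_j$ be the Lagrange coefficients that extrapolate from the nodes $t_j$ to $d$. The Hermite--Genocchi formula for the interpolation error gives, for real $|\kappa|\le K$,
\begin{equation}
\Big|e^{-i\kappa d}-\sum_j\lambda_je^{-i\kappa t_j}\Big|\le\frac{|\kappa|^L}{L!}\prod_j|d-t_j|\le\frac{(Kd)^L}{L!}\,.
\end{equation}
Setting $\kappa=\bm k\cdot\bm n$, we see that the distance of Bob's orbital from Alice's span, which is $\cos\theta_1$, obeys the same bound. Since $L!\ge\sqrt{2\pi L}\,(L/e)^L$, any $L\ge eKd$ gives $\cos\theta_1<1/\sqrt2$. Equation~\eqref{modes} then gives $4$, even for $N=1$. The construction is a superposition of small translations that imitates a large one, an idea due to Aharonov, Anandan, Popescu and Vaidman \cite{aapv}. It is extremely fine-tuned: the identity $\sum_j\lambda_jt_j^{L-1}=d^{L-1}$ forces $\sum_j|\lambda_j|\ge(d/\rho)^{L-1}$.

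Finally, let $K=\infty$, with $f$ otherwise arbitrary. Then $\mathfrak h=L^2(\mathbb R^3)\otimes\mathbb C^2$. The bilinears in wave functions supported in a ball generate a noncommutative algebra. It contains the small displacements of the algebra of a smaller ball, and it commutes with its own translate once the two balls are disjoint. For this laboratory $\Smax=2\sqrt2$ at all large separations. Hence each of the statements \eqref{always} and \eqref{four} holds for all laboratories of its class \emph{if and only if the model has a minimal length}.

\subsection{Experiments: interferometry and signalling}

For the detector pair of Eq.~\eqref{pair} we have $\eta\le4|\epsilon|$. Thus $\Delta\cS\le8|\epsilon|^2$, with equality to leading order in $\epsilon$. A pointlike detector has $u$ constant on the ball $|\bm k|<K$. With $z=Kd$, this gives
\begin{equation}
\epsilon=\frac{3(\sin z-z\cos z)}{z^3}\,,\qquad \Delta\cS=\frac{72\cos^2z}{z^4}+\mathcal O(z^{-5})\quad\text{as } z\to\infty\,.
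\end{equation}
The bound equals $4$ up to $d\simeq1.8\,\ell$, and the excess then decays with an envelope proportional to $(\ell/d)^4$.

A more realistic detector is described in ordinary QM by a normalized profile $u_0$ whose spatial support has diameter less than $d$. In MLQM we take $u$ to be the normalized restriction of $u_0$ to $|\bm k|<K$. Let $\delta$ be the weight of $u_0$ outside that ball. Since $u_0$ is orthogonal to its translate, the contributions to their overlap from inside and outside the ball cancel. Hence $|\epsilon|\le\delta/(1-\delta)$, and with Markov's inequality
\begin{equation}\label{low}
\Delta\cS\le\frac{8\delta^2}{(1-\delta)^2}\,,\qquad\delta\le\frac{\langle u_0|\hat k^2|u_0\rangle}{K^2}\,.
\end{equation}
Take $K=10^{19}$~GeV and $\langle\hat k^2\rangle=2\times10^{-2}$~GeV$^2$, which is the momentum scale of the neutrons considered in Ref.~\cite{bpwi}. Then $\Delta\cS<10^{-78}$. Such detectors obey the ordinary Tsirelson bound to any foreseeable accuracy.

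The test proposed in Ref.~\cite{bpwi} correlates the spin and the path of a single neutron. These observables act on different tensor factors, so $\eta=0$. The deformation may shift the phases acquired in the interferometer, but the ideal witness computed from counts cannot exceed $2\sqrt2$. The limits on the deformation parameters inferred there from the factor $\langle f\rangle$ therefore do not follow from such counts.

More generally, Eq.~\eqref{main} implies $\eta\ge\sqrt{2\Delta\cS}$. A relative excess of $10^{-20}$ in the counts would require the same laboratories to admit, in a suitable state, a signal of bias above $10^{-10}$. A failure of commutativity appears at first order in signalling and only at second order in the Tsirelson bound.

\section{Conclusions}

We have determined the Tsirelson bound of MLQM for dichotomous outcomes. It equals $2\sqrt2\sqrt{1+\eta^2}$ for arbitrary laboratories, and for spin detectors $\eta$ is an explicit function of the angles between their modes. The enhancement of nonlocality proposed in Ref.~\cite{bpwi} thus holds in a stronger form and for a different reason. It appears in the probabilities themselves, it reaches the algebraic limit, and it is unavoidable exactly when there is a minimal length. Its origin is the failure of separated observables to commute.

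The results rest on stated idealizations. The coordinates commute, the particle number is bounded, and each party acts once and can perform every operation in its algebra. The registers are ordinary tensor factors, although neither the excess \eqref{simple} nor the value $4$ requires them to be entangled. Equation~\eqref{planck} is a statement about MLQM, which need not describe nature at Planckian distances.

Equation~\eqref{four} is best read as a consistency requirement on any underlying theory. Under the assumptions above, a minimal length, continuous translations and movable quantum detectors together allow a PR box, and a perfect signal, at every distance. A theory that forbids them must give up one of these ingredients or restrict the operations a laboratory can perform. Equations~\eqref{main} and \eqref{low} show how closely the ordinary bound is recovered when the detector modes are restricted.

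\subsection*{Data Availability}
This work is analytical and involves no data or simulations.

\begin{thebibliography}{99}
\bibitem{garay} L.~J.~Garay, Int. J. Mod. Phys. A \textbf{10}, 145 (1995).
\bibitem{maggiore} M.~Maggiore, Phys. Lett. B \textbf{319}, 83 (1993).
\bibitem{kmm} A.~Kempf, G.~Mangano and R.~B.~Mann, Phys. Rev. D \textbf{52}, 1108 (1995).
\bibitem{chsh} J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{tsirelson} B.~S.~Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
\bibitem{pr} S.~Popescu and D.~Rohrlich, Found. Phys. \textbf{24}, 379 (1994).
\bibitem{bpwi} P.~Bosso, L.~Petruzziello, F.~Wagner and F.~Illuminati, \emph{Spin operator, Bell nonlocality and Tsirelson bound in quantum-gravity induced minimal-length quantum mechanics}, arXiv:2207.10418.
\bibitem{linden} N.~Linden, S.~Popescu, A.~J.~Short and A.~Winter, Phys. Rev. Lett. \textbf{99}, 180502 (2007).
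\bibitem{ic} M.~Paw{\l}owski \emph{et al.}, Nature \textbf{461}, 1101 (2009).
\bibitem{ml} M.~Navascu\'es and H.~Wunderlich, Proc. R. Soc. A \textbf{466}, 881 (2010).
\bibitem{maxlength} P.~Bosso, F.~Illuminati, L.~Petruzziello and F.~Wagner, \emph{Bell nonlocality in maximal-length quantum mechanics}, arXiv:2306.13067.
\bibitem{couplings} P.~Bosso, F.~Illuminati, L.~Petruzziello and F.~Wagner, \emph{Spin couplings as witnesses of Planck scale phenomenology}, arXiv:2403.19389.
\bibitem{moradpour} H.~Moradpour and S.~Jalalzadeh, \emph{Minimal length: A source of quantum non-locality}, arXiv:2601.02413.
\bibitem{pye} J.~Pye, W.~Donnelly and A.~Kempf, Phys. Rev. D \textbf{92}, 105022 (2015).
\bibitem{fritz} T.~Fritz, New J. Phys. \textbf{12}, 083055 (2010).
\bibitem{silman} J.~Silman, S.~Pironio and S.~Massar, Phys. Rev. Lett. \textbf{110}, 100504 (2013).
\bibitem{sengupta} K.~Sengupta and L.~Wooltorton, \emph{Quantum nonlocality and device-independent randomness are robust to noisy signaling channels}, arXiv:2605.21293.
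\bibitem{ramanathan} R.~Ramanathan and Y.~Liu, \emph{Quantum nonlocality and device-independent randomness robust to relaxations of Bell assumptions}, arXiv:2512.18513.
\bibitem{xu} X.~Xu, M.-O.~Renou and I.~Klep, \emph{Quantitative Tsirelson's theorems via approximate Schur's lemma and probabilistic Stampfli's theorems}, arXiv:2505.22309.
\bibitem{cutoff} P.~Bosso, L.~Petruzziello and F.~Wagner, \emph{The minimal length: a cut-off in disguise?}, arXiv:2302.04564.
\bibitem{arveson} W.~Arveson, J. Funct. Anal. \textbf{20}, 208 (1975).
\bibitem{christensen} E.~Christensen, Math. Scand. \textbf{50}, 111 (1982).
\bibitem{hegerfeldt} G.~C.~Hegerfeldt, Phys. Rev. Lett. \textbf{72}, 596 (1994).
\bibitem{halvorson} H.~Halvorson and R.~Clifton, Philos. Sci. \textbf{69}, 1 (2002).
\bibitem{koosis} P.~Koosis, \emph{The Logarithmic Integral I} (Cambridge University Press, 1988), Chap.~III.
\bibitem{aapv} Y.~Aharonov, J.~Anandan, S.~Popescu and L.~Vaidman, Phys. Rev. Lett. \textbf{64}, 2965 (1990).
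\end{thebibliography}

\end{document}
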